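\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\def\Div{{\rm Div}} \def\Gr{{\rm Gr}} \def\End{{\rm End}}
\def\SS{\mathcal S} \def\F{\mathbb F} \def\ve{\varepsilon}

\title{Double cosets of parabolic subgroups of Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ and $K$ be standard parabolic subgroups of a Garside group $G$, generated by its non-trivial simple elements. We construct a regular language of geodesics that represents each double coset $H\alpha K$ at most once, and always by a shortest element. It represents every double coset with $H\cap\alpha K\alpha^{-1}=\{1\}$; for $K=\{1\}$ this is a theorem of Antol\'in and Paris. In an Artin group of spherical type it represents all double cosets, so the double coset growth series is rational. This fails for general Garside groups: we give an example where the series has a natural boundary. Finally, we lower the fellow projection constant of $H$ from $5$ to the optimal value $2$, and we extend the results on one-sided cosets beyond parabolic subgroups.
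\end{abstract}

\maketitle

\section{Introduction}

An \emph{Artin group} has a finite generating set $S$ and, for certain pairs $s\neq t$ in $S$, one relation $sts\cdots=tst\cdots$ with $m_{s,t}\ge2$ letters on each side. It has \emph{spherical type} if adding the relations $s^2=1$ yields a finite group. Braid groups are of this kind. The divisibility properties of these groups, found by Brieskorn--Saito \cite{BS} and Deligne \cite{Del}, were axiomatized by Dehornoy--Paris \cite{DP} as follows.

Let $M$ be a submonoid of a group $G$ with $M\cap M^{-1}=\{1\}$. Its elements are called \emph{positive}, and we write $\alpha\le\beta$ when $\alpha^{-1}\beta\in M$. An element $\delta\in M$ is \emph{balanced} if its left divisors and its right divisors in $M$ form the same set, denoted by $\Div(\delta)$. For $\Delta$ balanced, $(G,M,\Delta)$ is a \emph{Garside structure} if:
\begin{itemize}
\item[(a)] the factorizations of any given element of $M$ into non-trivial elements of $M$ have bounded length;
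\item[(b)] $\Div(\Delta)$ is finite and generates both the monoid $M$ and the group $G$;
\item[(c)] $(G,\le)$ is a lattice, whose operations we denote by $\wedge$ and $\vee$.
\end{itemize}
The elements of $\Div(\Delta)$ are the \emph{simple elements}. Word length $\lg$ and distance $d(\alpha,\beta)=\lg(\alpha^{-1}\beta)$ always refer to $\SS=\Div(\Delta)\setminus\{1\}$.

Let $\delta$ be balanced and let $N$ be the monoid generated by $\Div(\delta)$. If $\Div(\delta)=\Div(\Delta)\cap N$, then the subgroup generated by $\Div(\delta)$ is a \emph{standard parabolic subgroup} with \emph{Garside element} $\delta$ (Godelle \cite{God}). We allow $\delta=1$. An Artin group of spherical type will always carry its classical Garside structure, whose standard parabolic subgroups are those generated by subsets of $S$.

Let $H$ and $K$ be standard parabolic subgroups. The \emph{length} $\lg(D)$ of a double coset $D=H\alpha K$ is the least length of one of its elements, and the \emph{double coset growth series} is
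\[
\Gr_{H,K}(z)=\sum_{D\in H\backslash G/K}z^{\lg(D)}\,.
\]
We call $D$ \emph{free} if $H\cap\alpha K\alpha^{-1}=\{1\}$. Antol\'in--Paris \cite{AP} treated the case $K=\{1\}$. They found a transversal of shortest elements which is described by a regular language, deduced that $\Gr_{H,\{1\}}$ is rational, and proved that $G$ has $5$-fellow projections on $H$. Our purpose is to determine what becomes of the first two results when $K$ is arbitrary, and to find the best constant in the third.

We first define a subset $T$ of $G$ that meets each double coset at most once, and only in a shortest element (Theorem \ref{thm:unique}). It meets every free double coset. It meets all double cosets when the Garside structure has the \emph{support property}, by which we mean:
\begin{quote}
if a positive element lies in a conjugate $Q$ of a standard parabolic subgroup, then so do all its left divisors in $M$.
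\end{quote}
This is Theorem \ref{thm:exist}. The support property is known for all Artin groups of spherical type, and for the Garside structures on complex braid groups studied by Gonz\'alez-Meneses--Marin (Theorem \ref{thm:support}).

We then prove that the normal forms of the elements of $T$ form a regular language (Theorem \ref{thm:regular}). So the free double cosets have rational growth in every Garside group, and \emph{$\Gr_{H,K}$ is rational for every pair of standard parabolic subgroups of an Artin group of spherical type} (Corollary \ref{corl:rational}).

One would like to remove the support property from this statement, since no such hypothesis appears in \cite{AP}. This is impossible. In Section \ref{sec:example} we construct a Garside group and two standard parabolic subgroups for which we compute $\Gr_{H,K}$ exactly, and \emph{this series is not rational, nor even algebraic} (Theorem \ref{thm:example}).

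For one-sided cosets, we show that \emph{$G$ has $2$-fellow projections on $H$, and that $2$ is optimal whenever $H$ is proper and not cyclic} (Theorem \ref{thm:proj}). The bound $2$ and the rationality of the coset growth series hold for a larger class of subgroups, which includes the fixed subgroups of automorphisms of the Garside structure (Theorems \ref{thm:proj} and \ref{thm:onesided}). Fellow projections can fail for a conjugate of a standard parabolic subgroup, and we leave open whether such a conjugate has rational coset growth.

In a Coxeter group each parabolic double coset has a unique shortest element, and the resulting series were studied by Chinello \cite{Chi}. Uniqueness fails in Artin groups. Kalka--Teicher--Tsaban \cite{KTT} solved the membership problem for parabolic double cosets in braid groups. Digne--Godelle--Michel \cite{DGM} used retractions to single out a representative of a double coset in an Artin group when the corresponding subgroups of the Coxeter group intersect trivially. Our concern is instead with word length and growth. The iteration that proves Theorem \ref{thm:exist} is in the spirit of the cycling and swap arguments of \cite{CGGW,GM}. The group of Section \ref{sec:example} is modelled on the quaternionic lattices of Stix--Vdovina \cite{SV}, and related computations of orbit lengths in those lattices appear in Bondarenko \cite{Bon}.

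\section{Preliminaries}\label{sec:prelim}

Fix a Garside structure $(G,M,\Delta)$. Conjugation by $\Delta$ preserves $M$ and $\SS$. Hence right multiplication by $\Delta$ is an automorphism of the lattice $(G,\le)$, as is left multiplication by any element. Every interval $[x,y]=\{g\mid x\le g\le y\}$ is finite. For $\alpha\in G$ we set
\[
p(\alpha)=\min\{p\ge0\mid\alpha\le\Delta^p\}\,,\qquad
q(\alpha)=\min\{q\ge0\mid\alpha\Delta^q\in M\}\,.
\]
The function $q$ is subadditive and vanishes on $M$. In particular, $q(b\alpha c)\le q(\alpha)$ for all $b,c\in M$.

\begin{thm}[Dehornoy--Paris \cite{DP}, Dehornoy \cite{Deh}]\label{thm:nf}
Each $\alpha\in G$ is uniquely of the form $b^{-1}a$ with $a,b\in M$ and $a\wedge b=1$. With $p=p(\alpha)$ and $q=q(\alpha)$, there are $u_i,v_i\in\SS$ such that $a=u_1\cdots u_p$, $b=v_1\cdots v_q$, and, for every $i$,
\[
u_1\cdots u_i=a\wedge\Delta^i\,,\qquad v_1\cdots v_i=b\wedge\Delta^i\,.
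\]
The word $v_q^{-1}\cdots v_1^{-1}u_1\cdots u_p$ is geodesic, so $\lg(\alpha)=p(\alpha)+q(\alpha)$. These words form a regular language $L$.
\end{thm}

This word is the \emph{normal form} of $\alpha$. We will also use the length formula in the following guise:
\begin{equation}\label{eq:dist}
d(x,y)=\min\{p+q\mid p,q\ge0,\ y\Delta^{-p}\le x\le y\Delta^q\}\,.
\end{equation}

A subset $X$ of $G$ is \emph{convex} if $[x,x']\subset X$ for all $x,x'\in X$.

\begin{thm}[Godelle \cite{God}]\label{thm:godelle}
Let $H$ be a standard parabolic subgroup with Garside element $\delta$. Then $H$ is a convex sublattice of $G$, the monoid $H\cap M$ is generated by $\Div(\delta)$, and $H\cap\Div(\Delta)=\Div(\delta)$. The elements of $H$ have the same normal forms in $(H,H\cap M,\delta)$ as in $(G,M,\Delta)$.
\end{thm}

So every left coset $X$ of $H$ is a convex sublattice, and $X\cap[x,x\Delta]=[x,x\delta]$ for $x\in X$. Note also that $\Delta^{-k}H\Delta^k$ is standard parabolic for every $k$, with Garside element $\Delta^{-k}\delta\Delta^k$.

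If a sublattice $X$ of $G$ has an element $x\le y$, then it has a greatest element below $y$, namely the join of the finite set $X\cap[x,y]$. Dually, if it has an element above $y$, then it has a least one. We use this without further comment.

\begin{thm}[Cumplido--Gebhardt--Gonz\'alez-Meneses--Wiest {\cite[Proposition 6.8]{CGGW}}, Gonz\'alez-Meneses--Marin {\cite[Section 4]{GM}}]\label{thm:support}
Assume that $G$ is an Artin group of spherical type or, more generally, that $(G,M,\Delta)$ is a support-preserving LCM-Garside structure in the sense of \cite{GM}. Let $\gamma\in M$. Then the smallest standard parabolic subgroup containing $\gamma$ is contained in every conjugate of a standard parabolic subgroup that contains $\gamma$.
\end{thm}

Since standard parabolic subgroups are convex, these structures have the support property.

\section{Transversal}\label{sec:trans}

In this section and the next, $H$ and $K$ are standard parabolic subgroups with Garside elements $\delta$ and $\ve$, and $N=H\cap M$. An element $\theta\in G$ is \emph{reduced} if:
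\begin{itemize}
\item[(R1)] $q(\delta\theta\ve)=q(\theta)$;
\item[(R2)] $q(u^{-1}\theta)>q(\theta)$ for all $u\in\Div(\delta)\setminus\{1\}$, and $q(\theta v^{-1})>q(\theta)$ for all $v\in\Div(\ve)\setminus\{1\}$.
\end{itemize}
Put
\[
U(\theta)=\{u\in\Div(\delta)\mid q(u^{-1}\theta\ve)\le q(\theta)\}\,.
\]
We define $T$ to be the set of reduced elements $\theta$ such that:
\begin{itemize}
\item[(R3)] for each $u\in U(\theta)$ there is $v\in\Div(\ve)$ with $u\theta=\theta v$.
\end{itemize}
For $K=\{1\}$, Condition (R3) follows from (R2), and $T$ is the transversal of \cite{AP}. In general (R3) is needed. For example, in the braid group on three strands take $H=\langle\sigma_1\rangle$, $K=\langle\sigma_2\rangle$ and $n\ge2$. The reduced elements $\sigma_2^n\sigma_1$ and $\sigma_2\sigma_1^n$ lie in the same double coset, because $\sigma_2^n\sigma_1\sigma_2=\sigma_1\sigma_2\sigma_1^n$. Only the second belongs to $T$.

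\begin{thm}\label{thm:unique}
Let $\theta\in T$. Then $\lg(\theta)=\lg(H\theta K)$, and $\theta$ is the only element of $T$ in $H\theta K$. Moreover, $H\cap\theta K\theta^{-1}$ is generated by $U(\theta)$.
\end{thm}

\begin{thm}\label{thm:exist}
Every free double coset meets $T$. If $(G,M,\Delta)$ has the support property, then every double coset meets $T$.
\end{thm}

The proofs rest on four lemmas, for which we attach the following notation to an element $\theta\in G$:
\begin{gather*}
q=q(\theta)\,,\qquad a=\theta\Delta^q\in M\,,\qquad K'=\Delta^{-q}K\Delta^q\,,\qquad \ve'=\Delta^{-q}\ve\Delta^q\,,\\
Y=\theta K\Delta^q=aK'\,,\qquad P=H\cap\theta K\theta^{-1}=\{h\in H\mid hY=Y\}\,.
\end{gather*}
Both $H$ and $Y$ are convex sublattices, and $U(\theta)=\{u\in\Div(\delta)\mid u\le a\ve'\}$. The elements of $H\theta K$ are the products $x^{-1}y\Delta^{-q}$ with $(x,y)\in H\times Y$, and we have $q(x^{-1}y\Delta^{-q})\le q$ if and only if $x\le y$.

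We say that $(x,y)\in H\times Y$ is \emph{closed} if $x$ is the greatest element of $H$ below $y$ and $y$ is the least element of $Y$ above $x$. Suppose that $y_0\in Y$ lies above some element of $H$. Let $x$ be the greatest element of $H$ below $y_0$, and let $y$ be the least element of $Y$ above $x$. Then $x\le y\le y_0$, so $(x,y)$ is closed. We call it the closed pair \emph{determined by} $y_0$.

\begin{lem}\label{lem:reduced}
Condition {\rm(R1)} holds if and only if $\theta$ minimizes $q$ on $H\theta K$. Condition {\rm(R2)} holds if and only if $(1,a)$ is closed.
\end{lem}

\begin{proof}
We always have $q(\delta\theta\ve)\le q$, so minimality implies (R1). Suppose that $q$ is not minimal. Then $q\ge1$, and there are $x_1\in H$ and $y_1\in\theta K$ with $x_1\le y_1\Delta^{q-1}$. Replacing $x_1$ by $x_1\wedge1$ and $y_1$ by $y_1\vee\theta$, we may assume that $x_1\le1$ and $\theta\le y_1$. Set
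\[
x_2=x_1\vee\Delta^{-1}\,,\qquad y_2=y_1\wedge\theta\Delta\,.
\]
By convexity $x_2\in H$ and $y_2\in\theta K$. Thus $x_2=u^{-1}$ and $y_2=\theta v$ with $u\in\Div(\delta)$ and $v\in\Div(\ve)$. Each of $x_1$ and $\Delta^{-1}$ is below each of $y_1\Delta^{q-1}$ and $\theta\Delta^q$. Hence $x_2\le y_2\Delta^{q-1}$, and so $q(\delta\theta\ve)\le q(u\theta v)\le q-1$.

The first half of (R2) says that no non-trivial $u\in\Div(\delta)$ is below $a$. This is clear if $1$ is the greatest element of $H$ below $a$. Conversely, if $x\in H$, $x\le a$ and $x\not\le1$, then $(x\vee1)\wedge\Delta$ is such a $u$.

The second half of (R2) says that $av'^{-1}\notin M$ for all non-trivial $v'\in\Div(\ve')$. This is clear if $a$ is the least element of $Y$ above $1$. Conversely, let $y\in Y$ with $1\le y$ and $a\not\le y$. Then $y\wedge a=ac^{-1}\in M$ for some non-trivial $c\in K'\cap M$. This $c$ has a non-trivial right divisor $v'\in\Div(\ve')$, and $av'^{-1}\in M$.
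\end{proof}

Consequently, if $\theta$ satisfies (R1), then the reduced elements of $H\theta K$ are exactly the $x^{-1}y\Delta^{-q}$ with $(x,y)$ closed. In particular, every double coset contains a reduced element.

\begin{lem}\label{lem:length}
If $\theta$ is reduced, then it minimizes both $p$ and $q$ on $H\theta K$, and so $\lg(\theta)=\lg(H\theta K)$. Each double coset has only finitely many reduced elements.
\end{lem}

\begin{proof}
Lemma \ref{lem:reduced} deals with $q$. Let $\beta=x^{-1}y\Delta^{-q}$ with $(x,y)\in H\times Y$, and let $n=p(\beta)+q$. Then $y\le x\Delta^n$. This inequality persists if we replace $x$ by $x\vee1$ and $y$ by $y\wedge a$, so assume that $1\le x$ and $y\le a$.

The element $1\vee y\Delta^{-n}$ lies in $[1,x]\subset H$ and is below $a$. As $(1,a)$ is closed, it equals $1$, that is, $y\le\Delta^n$. The element $1\vee y$ lies in $[y,a]\subset Y$ and is above $1$, so it equals $a$. Therefore $a\le\Delta^n$, which gives $p(\theta)\le p(\beta)$. The last assertion follows because balls are finite.
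\end{proof}

\begin{lem}\label{lem:R3}
A reduced element $\theta$ belongs to $T$ if and only if $U(\theta)\subset P$.
\end{lem}

\begin{proof}
Clearly (R3) implies $U(\theta)\subset P$. Conversely, let $u\in U(\theta)\cap P$. Left multiplication by $u$ preserves $Y$, so $ua$ is the least element of $Y$ above $u$. Since $u\le a\ve'$, we get $ua\le a\ve'$. Since $ua$ is a positive element of $Y$, we get $a\le ua$. Hence $ua=av'$ with $v'\in\Div(\ve')$, and $u\theta=\theta v$ with $v=\Delta^qv'\Delta^{-q}\in\Div(\ve)$.
\end{proof}

\begin{lem}\label{lem:below}
Let $\theta\in T$. If $b\in N$ is below some element of $Y$, then $b$ is a product of elements of $U(\theta)$. In particular, $b\in P$.
\end{lem}

\begin{proof}
We use induction on the greatest length of a factorization of $b$ in $M$, and we may suppose $b\ne1$. Choose $y\in Y$ with $b\le y$ and $a\le y$. The element $u=b\wedge\Delta$ is a non-trivial element of $\Div(\delta)$, and $u\le y\wedge a\Delta$. By convexity, $y\wedge a\Delta$ lies in $Y\cap[a,a\Delta]=[a,a\ve']$. So $u\in U(\theta)\subset P$. Now $u^{-1}b\in N$ is below $u^{-1}y\in Y$, and the inductive hypothesis applies to it.
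\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The statement on lengths is Lemma \ref{lem:length}. Let $\theta'\in T\cap H\theta K$, and write $\theta'=x^{-1}y\Delta^{-q}$ with $(x,y)$ closed. The objects attached to $\theta'$ are $x^{-1}Y$ and $x^{-1}Px$. Put $b=1\vee x\in N$. Then $b\le a\vee y\in Y$, so $b\in P$ by Lemma \ref{lem:below}. Also $x^{-1}b\in N$ is below $x^{-1}(a\vee y)\in x^{-1}Y$. The same lemma, applied to $\theta'$, gives $x^{-1}b\in x^{-1}Px$, that is, $bx^{-1}\in P$. Hence $x\in P$. The least element of $Y$ above $x$ is therefore $xa$. So $y=xa$ and $\theta'=\theta$.

Finally, let $\gamma\in P$. The elements $1\vee\gamma^{\pm1}$ of $N$ are below $a\vee\gamma^{\pm1}a\in Y$, so they are products of elements of $U(\theta)$. Since $\gamma=(1\vee\gamma)(1\vee\gamma^{-1})^{-1}$, the set $U(\theta)$ generates $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
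Choose a reduced element $\theta$ in the given double coset. Set $(x_0,y_0)=(1,a)$, and let $(x_{i+1},y_{i+1})$ be the closed pair determined by $y_i\ve'$. Then $x_0\le x_1\le x_2\le\cdots$, and each $\theta_i=x_i^{-1}y_i\Delta^{-q}$ is reduced. By Lemma \ref{lem:length}, $\theta_i=\theta_j$ for some $i<j$. Left multiplication by $x_i^{-1}$ carries the sequence from index $i$ onwards to the sequence attached to $\theta_i$. After replacing $\theta$ by $\theta_i$, we may thus assume that $i=0$.

Now $y_j=x_ja$, so $x_j\in P\cap M$. Every $u\in U(\theta)$ is an element of $H$ below $a\ve'$, hence
\[
1\le u\le x_1\le x_j\,.
\]
If the double coset is free, then $x_j=1$ and $U(\theta)=\{1\}$. If the support property holds, then all the left divisors of $x_j$ lie in $\theta K\theta^{-1}$. In both cases $U(\theta)\subset P$, and $\theta\in T$ by Lemma \ref{lem:R3}.
\end{proof}

\section{Regular language}\label{sec:reg}

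We call a subset of $G$ \emph{regular} if the normal forms of its elements form a regular language over $\SS\cup\SS^{-1}$. These words are geodesics, and regular languages have rational growth. So $\sum_{\theta\in E}z^{\lg(\theta)}$ is rational for every regular subset $E$.

\begin{thm}\label{thm:regular}
The set $T$ is regular. For each subgroup $P$ of $H$, so is the set
\[
T_P=\{\theta\in T\mid H\cap\theta K\theta^{-1}=P\}\,.
\]
\end{thm}

By Theorems \ref{thm:unique} and \ref{thm:exist}, $T_{\{1\}}$ consists of one shortest element from each free double coset. Under the support property, $T$ consists of one shortest element from each double coset. We obtain:

\begin{corl}\label{corl:rational}
In every Garside group the sum of $z^{\lg(D)}$ over the free double cosets $D$ is rational. If the support property holds, in particular if $G$ is an Artin group of spherical type, then $\Gr_{H,K}(z)$ is rational.
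\end{corl}

The next lemma is a consequence of the biautomaticity of Garside groups \cite{DP,Deh}. We include the argument.

\begin{lem}\label{lem:auto}
Let $u,v\in G$ have length at most $1$. Each of the conditions $q(u\alpha v)<q(\alpha)$, $q(u\alpha v)=q(\alpha)$, $q(u\alpha v)>q(\alpha)$ and $u\alpha v=\alpha$ defines a regular set of elements $\alpha$.
\end{lem}

\begin{proof}
If $a\wedge b=1$ and $j\ge0$, then $(a\wedge b\Delta^j)\Delta^{-j}\le a\wedge b=1$, and so $a\wedge b\Delta^j=a\wedge\Delta^j$. With Theorem \ref{thm:nf}, this shows that the first $i$ letters of the normal form of $\alpha$ (or all of them, if $i\ge\lg(\alpha)$) represent
\[
\alpha(i)=\alpha\Delta^{\max(q(\alpha)-i,0)}\wedge\Delta^{\max(i-q(\alpha),0)}\,.
\]
Let $\beta=u\alpha v$. We have $|q(\beta)-q(\alpha)|\le2$ and $u^{-1},v\in[\Delta^{-1},\Delta]$. The formula therefore gives
\[
\alpha(i)^{-1}u^{-1}\beta(i)\in[\Delta^{-3},\Delta^3]\qquad\text{for all }i\ge0\,.
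\]
A finite automaton that reads two words of $L$ in parallel, the shorter one being padded, can keep track of this element, starting at $u^{-1}$ and accepting at $v$. It thus recognizes the pairs formed by the normal forms of $\alpha$ and $u\alpha v$. It can also test whether the two words are equal, and it can compare the lengths of their initial blocks of letters from $\SS^{-1}$, which are $q(\alpha)$ and $q(u\alpha v)$. Projection to the first word preserves regularity \cite[Chapter 1]{Eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Conditions (R1), (R2) and (R3) are finite Boolean combinations of conditions from Lemma \ref{lem:auto}. So is the condition $U(\theta)=U_0$, for each of the finitely many subsets $U_0$ of $\Div(\delta)$. By Theorem \ref{thm:unique}, $T_P$ is the set of $\theta\in T$ such that $U(\theta)$ generates $P$.
\end{proof}

\section{Projections}\label{sec:proj}

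For a subgroup $H$ of $G$ and $\alpha\in G$, let $\pi_H(\alpha)$ be the set of elements of $H$ nearest to $\alpha$. Following Antol\'in \cite{Ant}, we say that $G$ has \emph{$k$-fellow projections} on $H$ if, whenever $d(\alpha_1,\alpha_2)=1$, each point of $\pi_H(\alpha_1)$ is within distance $k$ of $\pi_H(\alpha_2)$.

In this section $H$ is any subgroup of $G$ such that
\begin{equation}\label{eq:star}
x\wedge y\Delta^k\in H\quad\text{and}\quad x\vee y\Delta^{-k}\in H\qquad\text{for all }x,y\in H,\ k\ge0\,.
\end{equation}
This condition is close to Godelle's notion of a Garside subgroup \cite{God}. Standard parabolic subgroups satisfy it, because $x\wedge y\Delta^k\in[x\wedge y,x]$ and $x\vee y\Delta^{-k}\in[x,x\vee y]$. So does the fixed subgroup of any group of automorphisms of $G$ that preserve $M$ and fix $\Delta$. An example is the Artin group of type $B_n$ in the braid group on $2n$ strands.

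\begin{thm}\label{thm:proj}
If $H$ satisfies \eqref{eq:star}, then $G$ has $2$-fellow projections on $H$. If $H$ is a proper non-cyclic standard parabolic subgroup, then $G$ does not have $1$-fellow projections on $H$.
\end{thm}

\begin{thm}\label{thm:onesided}
If $H$ satisfies \eqref{eq:star}, then there is a regular set consisting of one shortest element from each right coset of $H$. In particular, the coset growth series of $H$ in $G$ is rational.
\end{thm}

The first theorem comes from the fact that the distance to a given point has no local minimum on $H$ other than its global ones.

\begin{lem}\label{lem:downhill}
Let $\alpha\in G$ and $x\in H\setminus\pi_H(\alpha)$. There is $x''\in H$ with $d(x,x'')=1$ and $d(x'',\alpha)<d(x,\alpha)$.
\end{lem}

\begin{proof}
Take $x'\in\pi_H(\alpha)$. By \eqref{eq:dist} there are non-negative integers $p,q,p',q'$ with $p'+q'<p+q=d(x,\alpha)$ such that
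\[
\alpha\Delta^{-p}\le x\le\alpha\Delta^q\,,\qquad\alpha\Delta^{-p'}\le x'\le\alpha\Delta^{q'}\,.
\]
Suppose that $p'<p$, and put $k=p-1-p'\ge0$. Then $q'-k\le q$, so $\alpha\Delta^{1-p}\le x'\Delta^{-k}\le\alpha\Delta^q$. The element
\[
x''=(x\vee x'\Delta^{-k})\wedge x\Delta
\]
lies in $H$ by \eqref{eq:star}. It satisfies $x\le x''\le x\Delta$ and $\alpha\Delta^{1-p}\le x''\le\alpha\Delta^q$, as required.

Otherwise $q'<q$. With $k=q-1-q'$, the element $x''=(x\wedge x'\Delta^k)\vee x\Delta^{-1}$ of $H$ satisfies, in the same way, $x\Delta^{-1}\le x''\le x$ and $\alpha\Delta^{-p}\le x''\le\alpha\Delta^{q-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $d(\alpha_1,\alpha_2)=1$ and $x\in\pi_H(\alpha_1)$. Then
\[
d(x,\alpha_2)\le d(\alpha_1,H)+1\le d(\alpha_2,H)+2\,.
\]
At most two applications of Lemma \ref{lem:downhill} therefore lead from $x$ to $\pi_H(\alpha_2)$.

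Now let $H$ be a proper non-cyclic standard parabolic subgroup. Then $\Delta\notin H$, and $H$ contains two distinct atoms $s,s'$ of $M$. Both are at distance $1$ from $\Delta$, so $s\in\pi_H(\Delta)$. But $\pi_H(s')=\{s'\}$, and $d(s,s')=2$ because $s$ and $s'$ are incomparable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onesided}]
Let $E$ be the set of $\theta\in G$ such that $q(u\theta)=q(\theta)<q(u^{-1}\theta)$ for all $u\in H\cap\SS$. It is regular by Lemma \ref{lem:auto}.

Write $q=q(\theta)$. We claim that $\theta\in E$ if and only if $\theta$ minimizes $q$ on $H\theta$ and $1$ is the greatest element of $H$ below $\theta\Delta^q$. These two conditions clearly imply $\theta\in E$. If the first fails, some $x\in H$ is below $\theta\Delta^{q-1}$. Then $(x\wedge1)\vee\Delta^{-1}$ is also below $\theta\Delta^{q-1}$, and its inverse is an element $u\in H\cap\SS$ with $q(u\theta)<q$. If the second fails, some $x\in H$ with $x\not\le1$ is below $\theta\Delta^q$. Then $u=(x\vee1)\wedge\Delta$ lies in $H\cap\SS$, and $q(u^{-1}\theta)\le q$. This proves the claim.

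Hence a coset $H\alpha$ meets $E$ exactly once, in $x^{-1}\alpha$, where $q$ is the minimum of $q(\cdot)$ on $H\alpha$ and $x$ is the greatest element of $H$ below $\alpha\Delta^q$.

Finally, let $\theta\in E$ and $x\in H$, and put $p'=p(x^{-1}\theta)$ and $q'=q(x^{-1}\theta)\ge q$. The element $1\vee x\Delta^{q-q'}$ lies in $H$ and is below $\theta\Delta^q$, so it equals $1$. Thus $\theta\le x\Delta^{p'}\le\Delta^{p'+q'-q}$, and $\lg(\theta)\le p'+q'=\lg(x^{-1}\theta)$.
\end{proof}

\begin{rem}
Theorem \ref{thm:proj} does not extend to conjugates, whatever the constant. In the braid group on five strands let $Q=\sigma_2^{-1}\langle\sigma_1\rangle\sigma_2$, and consider the adjacent elements $\alpha_1=\sigma_2^{-1}\sigma_4^n$ and $\alpha_2=\sigma_4^n$. For $g\in\langle\sigma_1,\sigma_2\rangle$ we have $\lg(g\sigma_4^n)\ge n$, and the inequality is strict if $g$ is not positive. No element $\sigma_2^{-1}\sigma_1^j$ is positive, and $\lg(\sigma_2^{-1}\sigma_1^n\sigma_4^n)\le n+1$. So $\sigma_2^{-1}\sigma_1^{-n}\sigma_2\in\pi_Q(\alpha_1)$. On the other hand $Q\cap M=\{1\}$, so $\pi_Q(\alpha_2)=\{1\}$.
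\end{rem}

\section{Non-rational growth}\label{sec:example}

Let $\Lambda=\F_9[F]$ be the skew polynomial ring in which $F\xi=\xi^3F$ for $\xi\in\F_9$. It is a domain with Euclidean division on both sides, so its right ideals are principal. The element $t=F^2$ is central. Put
\[
\delta=1+F\,,\qquad\ve=1-t\,,\qquad\eta=1+t\,,\qquad\Delta=\ve\eta\,.
\]
Taking the constant term extends to a ring homomorphism $g\mapsto g(0)$ from $\Lambda[\Delta^{-1}]$ to $\F_9$. Let $G$ be the group of units $g$ of $\Lambda[\Delta^{-1}]$ with $g(0)=1$, and let $M=G\cap\Lambda$. Let $H=\langle\delta\rangle$, and let $K$ be the group of elements of $G$ that are units of $\Lambda'=\Lambda[\ve^{-1}]$.

\begin{thm}\label{thm:example}
The triple $(G,M,\Delta)$ is a Garside structure, and $H$ and $K$ are standard parabolic subgroups. Set $o(0)=1$ and $o(n)=3^{\,n-1-\lceil\log_3n\rceil}$ for $n\ge1$. The number of double cosets in $H\backslash G/K$ of length $\ell$ is
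\[
(\ell+1)\,o(\ell)+2\sum_{n<\ell}o(n)\,.
\]
The circle $|z|=1/3$ is a natural boundary for $\Gr_{H,K}(z)$. In particular, this series is not algebraic, and no regular language of geodesics represents each double coset exactly once by a shortest element.
\end{thm}

We prove the structural assertions first, and then turn the count into a count of orbits of ideals.

\begin{lem}\label{lem:garside}
The triple $(G,M,\Delta)$ is a Garside structure. The subgroups $H$ and $K$ are standard parabolic, with Garside elements $\delta$ and $\ve$.
\end{lem}

\begin{proof}
The degree in $F$ is additive, and $1$ is the only element of $M$ of degree $0$. So $M\cap M^{-1}=\{1\}$, Condition (a) holds, and $\Div(\Delta)$ is finite. The elements $\Delta$ and $\ve$ are central, hence balanced.

We have $f\le g$ if and only if $g\Lambda\subset f\Lambda$. The map $g\mapsto g\Lambda$ is a bijection from $G$ to the set of right $\Lambda$-modules $J$ such that $\Delta^k\Lambda\subset J\subset\Delta^{-k}\Lambda$ for some $k$. Indeed, such a module is principal, a generator of it is a unit of $\Lambda[\Delta^{-1}]$, and exactly one generator has constant term $1$. These modules are closed under sum and intersection, so $(G,\le)$ is a lattice, with $(f\wedge g)\Lambda=f\Lambda+g\Lambda$.

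Let $c\in\{\Delta,\ve\}$ and let $f\in M\setminus\{1\}$ divide a power of $c$. Then $c$ acts nilpotently on the non-zero module $\Lambda/f\Lambda$. So $f\Lambda+c\Lambda\ne\Lambda$, that is, $f\wedge c\ne1$. By induction on the degree, $f$ is a product of elements of $\Div(c)$. For $c=\Delta$ this gives Condition (b). For $c=\ve$ it shows that $\Div(\ve)$ generates the monoid $K\cap M$ and the group $K$. If $f\in K\cap\Div(\Delta)$, then $f\Lambda$ contains $\ve\eta$ and a power of $\ve$, and hence contains $\ve$. So $K$ is standard parabolic.

Finally, $\delta$ has degree $1$, so it is balanced with $\Div(\delta)=\{1,\delta\}$. In $\F_3[F]$ we have the square-free factorization $\Delta=(1+F)(1-F)(1+F^2)$. So $\delta^m$ divides $\Delta$ only for $m\le1$; by uniqueness of Euclidean division, it makes no difference whether we divide in $\F_3[F]$ or in $\Lambda$. Thus $H$ is standard parabolic.
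\end{proof}

Let $\mathcal I$ be the set of right $\Lambda'$-modules $I$ such that $\eta^p\Lambda'\subset I\subset\eta^{-q}\Lambda'$ for some $p,q\ge0$. Denote the least such integers by $p(I)$ and $q(I)$. Since $\delta$ is a unit of $\Lambda'$, the group $H$ acts on $\mathcal I$ by left multiplication and preserves $p(I)$ and $q(I)$.

\begin{lem}\label{lem:cosets}
The map $g\mapsto g\Lambda'$ induces a bijection from $H\backslash G/K$ to the set of orbits of $H$ in $\mathcal I$. The double coset corresponding to the orbit of $I$ has length $p(I)+q(I)$.
\end{lem}

\begin{proof}
By the definition of $K$, the map $gK\mapsto g\Lambda'$ is an $H$-equivariant injection of $G/K$ into $\mathcal I$. If $g\Lambda'=I$, then the inclusions $\Delta^{p(g)}\Lambda\subset g\Lambda\subset\Delta^{-q(g)}\Lambda$ show that $p(g)\ge p(I)$ and $q(g)\ge q(I)$.

Conversely, let $I\in\mathcal I$, $p=p(I)$, $q=q(I)$ and $J=I\cap\eta^{-q}\Lambda$. Then $J\Lambda'=I$ and $\Delta^p\Lambda\subset J\subset\Delta^{-q}\Lambda$. So $J=g\Lambda$ for some $g\in G$ with $g\Lambda'=I$ and $\lg(g)\le p+q$.
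\end{proof}

Each $I\in\mathcal I$ is uniquely of the form $\eta^kI_0$, where $k\in\mathbb Z$, $I_0\subset\Lambda'$ and $I_0\not\subset\eta\Lambda'$. We call such an ideal $I_0$ \emph{primitive}, and we call $p(I_0)$ its \emph{level}.

\begin{lem}\label{lem:orbits}
The group $H$ has exactly $o(n)$ orbits on the primitive ideals of level $n$.
\end{lem}

\begin{proof}
The only primitive ideal of level $0$ is $\Lambda'$, so let $n\ge1$. Put $A=\F_3[t]/(\eta^n)$ and $V=\F_9[t]/(\eta^n)\cong A^2$. Let $v\mapsto\bar v$ be the $A$-linear map of $V$ induced by $\xi\mapsto\xi^3$.

Since $-t\equiv1\pmod\eta$, we have $-t=s^2$ for some $s\in A$. Choose $\xi_0\in\F_9$ with $\xi_0^4=-1$ and set $c=\xi_0s$, so that $c\bar c=t$. Letting $F$ act by $v\mapsto c\bar v$ defines a homomorphism
\[
\Lambda'/\eta^n\Lambda'=\Lambda/\eta^n\Lambda\longrightarrow\End_A(V)\,.
\]
It is onto modulo $\eta$, because every $\F_3$-linear map of $\F_9$ has the form $v\mapsto\xi v+\xi'v^3$. By Nakayama's lemma it is onto. Both rings have $3^{4n}$ elements, so it is an isomorphism.

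The right ideals of $\End_A(V)$ are the sets ${\rm Hom}_A(V,W)$, where $W$ is a submodule of $V$. The primitive ideals of level $n$ correspond to the $W$ with $W\not\subset\eta V$ and $\eta^{n-1}V\not\subset W$. By the theory of elementary divisors, these are the modules $Av$ with $v\notin\eta V$. Their number is
\[
\frac{9^n-9^{n-1}}{3^n-3^{n-1}}=4\cdot3^{n-1}\,.
\]

Modulo $\eta$ we have $F^2=-1$, so $F$ has no eigenvector in $V/\eta V$. Hence $v,Fv$ is a basis of $V$ for every $v\notin\eta V$. Write $\delta^m=b_m+c_mF$ with $b_m,c_m\in\F_3[t]$. Then $\delta^m$ fixes $Av$ if and only if $\eta^n$ divides $c_m$. Since $2c_mF=(1+F)^m-(1-F)^m$, this happens if and only if $r^m=1$, where
\[
r=\frac{1+F}{1-F}\in\bigl(\F_3[F]/(\eta^n)\bigr)^\times\,.
\]
Modulo $\eta$ we have $r=F$, which has order $4$. Moreover, $r^4-1=8F\eta/(1-F)^4$ is $\eta$ times a unit. So $r^{4\cdot3^j}-1=(r^4-1)^{3^j}$ vanishes exactly when $3^j\ge n$, and $r$ has order $4\cdot3^{\lceil\log_3n\rceil}$. Every orbit has this size, and the lemma follows.
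\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The first assertion is Lemma \ref{lem:garside}. If $I_0$ is primitive of level $n$ and $I=\eta^kI_0$, then
\[
p(I)+q(I)=\max(k+n,0)+\max(-k,0)\,.
\]
This number equals $n$ for $n+1$ values of $k$, and it equals each $\ell>n$ for two values of $k$. Lemmas \ref{lem:cosets} and \ref{lem:orbits} now give the stated count. With $O(z)=\sum_{n\ge0}o(n)z^n$, the count reads
\begin{equation}\label{eq:series}
\Gr_{H,K}(z)=\bigl(zO(z)\bigr)'+\frac{2zO(z)}{1-z}=(1-z)^2\left(\frac{zO(z)}{(1-z)^2}\right)'.
\end{equation}

For $n\ge2$ we have $o(n)=3\,o(n-1)$, except when $n=3^j+1$ for some $j\ge0$, in which case $o(n)=o(n-1)$. Therefore
\[
(1-3z)\bigl(O(z)-1\bigr)=z-\sum_{j\ge0}\frac{2}{3^{j+2}}\,(3z)^{3^j+1}\,.
\]
The right-hand side has radius of convergence $1/3$, and each of its exponents is at least twice the previous one. By Hadamard's gap theorem, $O$ has no analytic continuation across any point of the circle $|z|=1/3$. If $\Gr_{H,K}$ had one, then integrating \eqref{eq:series} would provide one for $O$. So this circle is a natural boundary for $\Gr_{H,K}$.
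\end{proof}

\end{document}
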